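\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\LL{\mathcal L}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\bc{{\bf c}}
\def\ol{\overline}

\begin{document}
\pagestyle{plain}

\title{Exchange of three intervals:\\ short proofs on return times and class $P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mas\'akov\'a, Pelantov\'a and Starosta proved that if a primitive substitution $\xi$ fixes a word coding a non-degenerate symmetric exchange of three intervals, then $\xi$ or $\xi^2$ is conjugate to a morphism in the class $P$ of Hof, Knill and Simon. We give a short elementary proof, which shows that the conclusion always holds for $\xi$ itself and that primitivity is not needed. We also deduce their theorem on return times from the three gap theorem.
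\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Codings of interval exchange transformations~\cite{Keane} generalize Sturmian words, which correspond to the case of two intervals. The next case is the symmetric exchange of three intervals. The combinatorial structure of its codings, called 3iet words, is described in~\cite{FeHoZa}, and their invariance under substitutions is studied in~\cite{ArBeMaPe,AmMaPe}.

In their work on Schr\"odinger operators, Hof, Knill and Simon~\cite{HoKnSi} introduced a class $P$ of substitutions which produce arbitrarily long palindromes, and asked whether it accounts for all minimal substitutive sequences with this property. Tan~\cite{BoTan} answered the question for two letters: if a primitive binary substitution has a palindromic fixed point, then the substitution or its square lies in class $P'$, that is, it has a conjugate in class $P$. By an example of Labb\'e~\cite{La}, this fails for three letters. Positive results are known for marked morphisms~\cite{LaPe} and, in a weaker form, for words of finite defect~\cite{HaVeZa}.

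Mas\'akov\'a, Pelantov\'a and Starosta~\cite[Theorem~10.3]{MPS} proved that if a primitive substitution $\xi$ fixes a non-degenerate 3iet word, then $\xi$ or $\xi^2$ lies in class $P'$. Theirs is the only earlier proof known to us. It represents $\xi$ or $\xi^2$ by a self-similar first return map~\cite{ArBeMaPe}, decomposes it into two amicable Sturmian morphisms~\cite{AmMaPe}, uses the description of conjugacy classes of Sturmian morphisms~\cite{Seebold}, and then compares the intercepts of the leftmost and rightmost conjugates.

In this paper we give a proof which needs none of these tools. It yields the stronger Theorem~\ref{thm:hks}: \emph{every non-erasing morphism fixing a non-degenerate 3iet word lies in class $P'$}. The idea is as follows. Bi-infinite codings branch in only two ways, one for each discontinuity, and these are mirror images of each other. The morphism must permute the two branchings, since otherwise two words would commute and a rotation would be periodic. Hence the morphism and its mirror image send a certain word to two words with a common tail. Shifting the morphism by half of the offset between the tails puts it in class $P$. Apart from the definitions, we use only the density of orbits of an irrational rotation and the fact that commuting words are powers of one word.

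Several ingredients have precedents. The replacements $B\leftrightarrow AC$ and $B\leftrightarrow CA$ at the discontinuities appear in~\cite[Lemma~5.2 and Corollary~10.4]{MPS}, and the two binary projections of Section~\ref{sec:words} come from~\cite{ArBeMaPe}. Letting a substitution act on asymptotic pairs is a standard idea, see~\cite{BaDi,BBPR}; here it requires no recognizability theorem. The last step is a variant of the criterion that a morphism conjugate to its mirror image lies in class $P'$, see~\cite{BoTan,LaPe} and~\cite[Proposition~10.2]{MPS}.

The other principal result of~\cite{MPS}, also published in~\cite{MPS2}, describes the return times to a subinterval. Its proof goes through twelve orderings of four points and determines the itineraries as well. We show that the statement on return times follows from the three gap theorem by a single count.

The paper is arranged as follows. Sections~\ref{sec:prelim} and~\ref{sec:3iet} fix the notation for words and for exchanges of three intervals. Return times are treated in Section~\ref{sec:return}, which is not used afterwards. Section~\ref{sec:words} describes the two branchings, and Section~\ref{sec:HKS} contains the proof of the main theorem and a few comments.

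%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

We work over the alphabet $\A=\{A,B,C\}$ and follow the terminology of~\cite{Lo1,Lo2}. The length of a finite word $f$ is $|f|$ and its \textit{reversal} is $\ol f$. It is a \textit{palindrome} if $f=\ol f$; this includes the empty word. The reversal of a right-infinite word is a left-infinite word, and conversely. A right-infinite word is \textit{periodic} if it equals $ggg\cdots$ for a non-empty word $g$. We write $\bx\sim\by$ if the right-infinite words $\bx$ and $\by$ become equal after deleting a finite prefix from each. This is an equivalence relation.

A bi-infinite word is written $\bz=\cdots z_{-2}z_{-1}.z_0z_1\cdots$. Its \textit{past} is $\cdots z_{-2}z_{-1}$, its \textit{future} is $z_0z_1\cdots$, and its reversal is $\ol\bz=\cdots z_1z_0.z_{-1}z_{-2}\cdots$. The \textit{shift} $S$ is given by $(S\bz)_n=z_{n+1}$.

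All morphisms are \textit{non-erasing}, i.e., the images of letters are non-empty. In particular, substitutions are such morphisms. A morphism $\varphi$ acts on bi-infinite words by $\varphi(\bz)=\cdots\varphi(z_{-1}).\varphi(z_0)\varphi(z_1)\cdots$. Its \textit{mirror image} $\ol\varphi$ sends each letter $X$ to $\ol{\varphi(X)}$. Thus for a right-infinite word $\bx$, the reversal of $\varphi(\ol\bx)$ is $\ol\varphi(\bx)$.

Two morphisms $\varphi,\psi$ are \textit{conjugate} if, possibly after interchanging them, there is a word $f$ with $f\varphi(X)=\psi(X)f$ for all $X\in\A$. Equivalently, $\psi$ arises from $\varphi$ by $|f|$ moves, each of which takes a last letter common to all three images and puts it in front. A move and a reverse move cancel, so conjugacy is an equivalence relation.

\begin{definition}
A morphism $\varphi$ is in \textit{class $P$} if $\varphi(X)=pp_X$ for all $X\in\A$, where $p$ and all $p_X$ are palindromes. It is in \textit{class $P'$} if it is conjugate to a morphism in class $P$.
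\end{definition}

Class $P'$ is closed under taking mirror images. Indeed, mirror images of conjugate morphisms are conjugate, and the mirror image $X\mapsto p_Xp$ of $X\mapsto pp_X$ is conjugate to it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exchange of three intervals}\label{sec:3iet}

Fix $0<\alpha<\beta<1$ and put
\[
\begin{aligned}
J_A&=[0,\alpha), & J_B&=[\alpha,\beta), & J_C&=[\beta,1),\\
t(A)&=1-\alpha,\quad & t(B)&=1-\alpha-\beta,\quad & t(C)&=-\beta .
\end{aligned}
\]
The \textit{3iet} with these parameters is the bijection $T$ of $[0,1)$ given by $T(x)=x+t(X)$ for $x\in J_X$. The \textit{3iet word} $\bu_\rho=u_0u_1\cdots$ is defined by $T^n(\rho)\in J_{u_n}$. We extend $t$ additively to finite words, so that $T^n(\rho)=\rho+t(u_0\cdots u_{n-1})$.

The map $T$ and its codings are \textit{non-degenerate} if
\begin{equation}\label{eq:nondeg}
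1-\alpha \text{ and } \beta \text{ are linearly independent over } \Q,\qquad 1\notin G:=(1-\alpha)\Z+\beta\Z .
\end{equation}
This is the usual arithmetic form of the requirement that $\bu_\rho$ have $2n+1$ factors of each length $n$, see~\cite{FeHoZa} and~\cite[Section~4]{MPS}. We assume~\eqref{eq:nondeg} throughout. For $n\geq1$, the difference $T^n(x)-x$ is then a non-zero element of $G$, whereas $\beta-\alpha\notin G$. Therefore
\begin{equation}\label{eq:idoc}
T^n(\alpha),\,T^n(\beta)\notin\{\alpha,\beta\}\qquad\text{for all } n\geq 1 .
\end{equation}

Let $\ell=1-\alpha+\beta>1$, and let $R$ be the rotation of the circle $\R/\ell\Z$ by $1-\alpha$. It is irrational by~\eqref{eq:nondeg}. As is classical~\cite{KaSt}, $T$ is the first return map of $R$ to the arc $[0,1)$: points of $J_A$ and $J_C$ return in one step, and points of $J_B$ in two. Hence all forward and backward orbits of $T$ are dense.

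The points whose coding begins with a given word form an interval $[l,r)$, possibly empty. By density, all the words $\bu_\rho$ have the same set $\LL$ of factors, and each element of $\LL$ occurs infinitely often in each $\bu_\rho$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Return time in a 3iet}\label{sec:return}

For an interval $I\subset[0,1)$ of positive length and $x\in I$, let $r(x)$ be the least $n\geq1$ with $T^n(x)\in I$. In this section we reprove the following result.

\begin{theorem}[{\cite[Theorem~5.1]{MPS}}]\label{thm:return}
There are positive integers $r_1,r_2$ such that one of the sets
\[
\begin{aligned}
E_1&=\{r_1,\ r_1+1,\ r_2,\ r_1+r_2,\ r_1+r_2+1\},\\
E_2&=\{r_1,\ r_1+1,\ r_2,\ r_2+1,\ r_1+r_2+1\}
\end{aligned}
\]
contains $r(x)$ for all $x\in I$.
\end{theorem}

We need the three gap theorem of Slater~\cite{Slater}. Its standard proof is included for completeness.

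\begin{lemma}\label{l:slater}
Let $I=[\gamma,\delta)\subset[0,1)$. There are positive integers $n_1,n_2$ and points $\gamma<\mu\leq\nu<\delta$ such that $R^{n_1}(\mu)=\delta$ and the return time $N(x)$ to $I$ under $R$ equals $n_1$, $n_1+n_2$ and $n_2$ on $[\gamma,\mu)$, $[\mu,\nu)$ and $[\nu,\delta)$, respectively.
\end{lemma}

\begin{proof}
Call $(n,s)$ a \textit{step} if $n\geq1$, $|s|<\delta-\gamma$ and $R^n$ is the rotation by $s$. Then $s\ne0$. Choose steps $(n_1,a)$ and $(n_2,-b)$ with $a,b>0$ and with $n_1,n_2$ minimal. If $a+b<\delta-\gamma$, then $n_1\neq n_2$, and $(n_1-n_2,a+b)$ or $(n_2-n_1,-a-b)$ is a step contradicting minimality. So $\mu:=\delta-a$ and $\nu:=\gamma+b$ satisfy $\mu\leq\nu$.

If $(n,s)$ is a step with $0<s<a$, then $(n-n_1,s-a)$ is a step too, whence $n\geq n_1+n_2$. The same bound holds if $-b<s<0$. Thus a return before time $n_1+n_2$ has displacement $s\geq a$, which requires $x<\mu$, or $s\leq-b$, which requires $x\geq\nu$. It remains to note that on the three intervals we have $x+a\in I$, $x+a-b\in I$ and $x-b\in I$, respectively.
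\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
First let $I=[\gamma,\delta)$. The \textit{columns} $\{R^i(x):0\leq i<N(x)\}$, $x\in I$, partition the circle, and $r(x)$ is the number of points of the column of $x$ lying in $[0,1)$. Let $x_0,x_1\in I$ be the points whose columns contain $0$ and $1$, and put
\[
e={\bf 1}_{[x_0,\delta)}-{\bf 1}_{[x_1,\delta)} .
\]
The indicator function of the arc $[0,1)$ is right-continuous, with a jump $+1$ at $0$ and a jump $-1$ at $1$. So $r-e$ is constant on each of the three intervals of Lemma~\ref{l:slater}. Denote the constants by $m_1,m_2,m_3$ from left to right.

We claim that $m_2=m_1+m_3$; if $\mu=\nu$, we take this as the definition of $m_2$. For small $\varepsilon>0$, the column of $\mu$ translated by $-\varepsilon$ consists of the column of $\mu-\varepsilon$ followed by that of $\delta-\varepsilon$. Counting the points in $[0,1)$ gives
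\[
r(\mu)-r(\mu-\varepsilon)-r(\delta-\varepsilon)=e(\mu)-e(\mu-\varepsilon).
\]
Since $e(\delta-\varepsilon)=0$, the claim follows.

Now $e=s{\bf 1}_K$, where $s=\pm1$ and $K$ is an interval, possibly empty. If $K$ meets both outer intervals, it contains the middle one. The values of $r$ then lie in
\[
\{m_1,\ m_1+s,\ m_3,\ m_3+s,\ m_1+m_3+s\},
\]
which is $E_2$ with $r_1=\min(m_1,m_1+s)$ and $r_2=\min(m_3,m_3+s)$. Otherwise, let $m'$ be the constant of an outer interval missed by $K$, and $m$ that of the other outer interval. The values of $r$ lie in
\[
\{m,\ m+s,\ m',\ m+m',\ m+m'+s\},
\]
which is $E_1$ with $r_1=\min(m,m+s)$ and $r_2=m'$. In both cases $r_1,r_2\geq0$, because $r\geq1$. If one of them vanishes, the positive elements of the set lie in $\{1,n,n+1\}$ for some $n\geq1$, and we use $E_1$ with $(r_1,r_2)=(n,1)$ instead.

Finally, let $I$ be an interval of another type. Any finitely many points of $I$ keep their return times when $I$ is replaced by a suitable nearby interval $[\gamma',\delta')\subset[0,1)$. So at most five values occur, and it suffices to apply the result above to one point for each value.
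\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bi-infinite 3iet words}\label{sec:words}

Let $\Omega$ be the set of bi-infinite words all of whose factors lie in $\LL$. It is invariant under $S$ and $S^{-1}$. Put
\[
\bv=\bu_{1-\beta},\qquad \bw=\bu_{1-\alpha}.
\]
The first lemma says that $\Omega$ branches in exactly two ways.

\begin{lemma}\label{l:pairs}
The pairs
\[
\Pi_\alpha=\{\,\ol\bw.B\bv,\ \ \ol\bw.AC\bv\,\},\qquad
\Pi_\beta=\{\,\ol\bv.B\bw,\ \ \ol\bv.CA\bw\,\}
\]
are contained in $\Omega$. Any two words of $\Omega$ with the same past and different letters at position $0$ form one of these pairs.
\end{lemma}

\begin{proof}
Let $T_-$ be the exchange of the intervals $(0,\alpha]$, $(\alpha,\beta]$, $(\beta,1]$ with the same translations as $T$. It is the first return map of $R$ to $(0,1]$, so its forward and backward orbits are dense as well. Denote by $\bc_+(x)$ and $\bc_-(x)$ the bi-infinite codings of $x$ under $T$ and $T_-$.

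These codings are exactly the elements of $\Omega$. They belong to $\Omega$, since on any finite set of positions $\bc_-(x)$ agrees with $\bc_+(x-\varepsilon)$ for small $\varepsilon>0$. Conversely, let $\bz\in\Omega$. The points $y$ for which $\bc_+(y)$ agrees with $\bz$ at positions $-n,\dots,n$ form nested non-empty intervals $[a_n,b_n)$. Put $x=\lim b_n$. If $x<b_n$ for all $n$, then $\bz=\bc_+(x)$. Otherwise $x=b_n$ for large $n$, and $\bz=\bc_-(x)$.

Suppose that codings of $x$ and $x'$ have the same past. The two backward orbits then differ by the translation $x'-x$. Both are dense subsets of $[0,1]$, so $x=x'$. If the codings differ at position $0$, they must therefore be $\bc_+(x)$ and $\bc_-(x)$ with $x\in\{\alpha,\beta\}$.

It remains to compute these four words. Their orbits begin as follows:
\[
\begin{aligned}
T&:\ \alpha\xrightarrow{B}1-\beta, &\qquad T_-&:\ \alpha\xrightarrow{A}1\xrightarrow{C}1-\beta,\\
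T&:\ \beta\xrightarrow{C}0\xrightarrow{A}1-\alpha, &\qquad T_-&:\ \beta\xrightarrow{B}1-\alpha .
\end{aligned}
\]
By~\eqref{eq:idoc}, the forward $T$-orbits of $1-\beta$ and $1-\alpha$ avoid $\alpha$ and $\beta$, and hence also $0=T(\beta)$. So $T$ and $T_-$ agree along them. Thus both words $\bc_\pm(1-\beta)$ have future $\bv$, and both words $\bc_\pm(1-\alpha)$ have future $\bw$.

Finally, $x\in J_X$ if and only if $1-x$ lies in the $T_-$-image of the interval labelled $X$, and then $T_-^{-1}(1-x)=1-T(x)$. Consequently $\bc_-(1-x)=\ol{\bc_+(x)}$. It follows that both words $\bc_\pm(\beta)$ have past $\ol\bv$, and both words $\bc_\pm(\alpha)$ have past $\ol\bw$.
\end{proof}

We will use the morphisms
\[
\sigma_{01}:\ A\mapsto0,\ B\mapsto01,\ C\mapsto1,\qquad
\sigma_{10}:\ A\mapsto0,\ B\mapsto10,\ C\mapsto1 .
\]
The first identifies $B$ with $AC$, and the second identifies $B$ with $CA$.

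\begin{lemma}\label{l:aper}
If all factors of a right-infinite word $\bx$ lie in $\LL$, then neither $\sigma_{01}(\bx)$ nor $\sigma_{10}(\bx)$ is periodic.
\end{lemma}

\begin{proof}
Give the binary letters the weights $t(0)=1-\alpha$ and $t(1)=-\beta$. Both morphisms then preserve $t$. We have $|t(f)|<1$ for $f\in\LL$, so $t$ is bounded on the prefixes of either image of $\bx$. If that image were $ggg\cdots$, we would get $t(g)=0$, contrary to~\eqref{eq:nondeg}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Class $P$ conjecture for non-degenerate 3iet}\label{sec:HKS}

We first show that membership in class $P'$ can be read from the image of a single word.

\begin{proposition}\label{p:tail}
If a morphism $\varphi$ on $\A$ satisfies $\varphi(\bv)\sim\ol\varphi(\bv)$, then $\varphi$ is in class $P'$.
\end{proposition}

\begin{proof}
There is $k\in\Z$ such that $\varphi(\bv)_i=\ol\varphi(\bv)_{i+k}$ for all large $i$. Replacing $\varphi$ by $\ol\varphi$ if necessary, we may assume $k\geq0$. Then
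\begin{equation}\label{eq:offset}
\varphi(\bz)=S^k\,\ol\varphi(\bz)\qquad\text{for all }\bz\in\Omega .
\end{equation}
Indeed, let $i\in\Z$ and $M=|i|+k$. The word $z_{-M}\cdots z_M$ occurs in $\bv$ centred at arbitrarily large positions $n$. The images of $v_0\cdots v_{n-1}$ under $\varphi$ and $\ol\varphi$ have the same length $m$, so for large $n$ we get
\[
\varphi(\bz)_i=\varphi(\bv)_{m+i}=\ol\varphi(\bv)_{m+i+k}=\ol\varphi(\bz)_{i+k}.
\]

We prove by induction on $k$ that every morphism satisfying~\eqref{eq:offset} is in class $P'$. If $k=0$, then all $\varphi(X)$ are palindromes and $\varphi$ is in class $P$.

Let $k\geq1$. The last letter of $\varphi(z_{-1})$ equals $\ol\varphi(\bz)_{k-1}$, so it depends only on the future of $\bz$. By Lemma~\ref{l:pairs}, the future $\bv$ can be preceded by both $B$ and $C$, and the future $\bw$ by both $B$ and $A$. Hence all three images end with the same letter $Y$, say $\varphi(X)=p_XY$. The conjugate $\psi:X\mapsto Yp_X$ satisfies $\psi(\bz)=S^{-1}\varphi(\bz)$ and $\ol\psi(\bz)=S\,\ol\varphi(\bz)$, and therefore
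\[
\psi(\bz)=S^{k-1}\,\ol\varphi(\bz)=S^{k-2}\,\ol\psi(\bz).
\]
If $k\geq2$, the induction hypothesis applies to $\psi$. If $k=1$, the first equality gives $Yp_X=Y\ol{p_X}$ for every $X$, so $\psi$ is in class $P$.
\end{proof}

We can now prove the main theorem. It contains~\cite[Theorem~10.3]{MPS} as a special case.

\begin{theorem}\label{thm:hks}
Every non-erasing morphism $\xi$ fixing a non-degenerate 3iet word belongs to class $P'$.
\end{theorem}

\begin{proof}
We have $\xi(\LL)\subset\LL$, and so $\xi(\Omega)\subset\Omega$. Let $\Pi$ be one of the pairs $\Pi_\alpha,\Pi_\beta$. The images of its two words under $\xi$ have the same past. If they are distinct, shift them until their first difference is at position $0$. By Lemma~\ref{l:pairs} we obtain $\Pi_\alpha$ or $\Pi_\beta$, and we say accordingly that $\xi(\Pi)$ has \textit{type} $\alpha$ or $\beta$.

We claim that both types occur. Suppose that neither $\xi(\Pi_\alpha)$ nor $\xi(\Pi_\beta)$ has type $\beta$. In each of these images, the two futures are then either equal or of the form $fB\bv$ and $fAC\bv$ with a finite word $f$. In both cases $\sigma_{01}$ sends them to the same word. So $\varphi=\sigma_{01}\circ\xi$ satisfies
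\[
\varphi(B)\varphi(\bv)=\varphi(AC)\varphi(\bv),\qquad
\varphi(B)\varphi(\bw)=\varphi(CA)\varphi(\bw).
\]
By Lemma~\ref{l:aper}, applied to $\xi(\bv)$ and $\xi(\bw)$, neither $\varphi(\bv)$ nor $\varphi(\bw)$ is periodic. An equality $f\bx=f'\bx$ with $f\neq f'$ forces $\bx$ to be periodic, and so
\[
\varphi(AC)=\varphi(B)=\varphi(CA).
\]
Thus $\varphi(A)$ and $\varphi(C)$ commute. They are therefore powers of one word~\cite[Proposition~1.3.2]{Lo1}, and $\varphi(B)$ is a power of the same word. This makes $\varphi(\bv)$ periodic, a contradiction. The same argument with $\sigma_{10}$ shows that type $\alpha$ occurs, which proves the claim.

Now compare the futures of $\xi(\Pi_\alpha)$, which end with $\xi(\bv)$, and the reversed past of $\xi(\Pi_\beta)$, which is $\ol\xi(\bv)$. By the claim there are two possibilities.
\begin{itemize}
\item If $\xi(\Pi_\alpha)$ has type $\alpha$ and $\xi(\Pi_\beta)$ has type $\beta$, then $\xi(\bv)\sim\bv$ and $\ol\xi(\bv)\sim\bv$.
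\item If $\xi(\Pi_\alpha)$ has type $\beta$ and $\xi(\Pi_\beta)$ has type $\alpha$, then $\xi(\bv)\sim\bw$ and $\ol\xi(\bv)\sim\bw$.
\end{itemize}
In either case $\xi(\bv)\sim\ol\xi(\bv)$, and Proposition~\ref{p:tail} applies.
\end{proof}

\begin{example}
The substitution $\eta$ of~\cite[Example~9.6]{MPS} is given by
\[
\eta(A)=BCACAC,\qquad \eta(B)=BCACBBCAC,\qquad \eta(C)=BCAC .
\]
It fixes a non-degenerate 3iet word, and
\[
\begin{aligned}
\eta(B)&=BCAC\cdot B\cdot BCAC, &\quad \eta(AC)&=BCAC\cdot AC\cdot BCAC,\\
\eta(B)&=BCACB\cdot B\cdot CAC, &\quad \eta(CA)&=BCACB\cdot CA\cdot CAC .
\end{aligned}
\]
The first line shows that $\eta(\Pi_\alpha)$ has type $\alpha$ and $\bv=BCAC\,\eta(\bv)$. The second shows that $\eta(\Pi_\beta)$ has type $\beta$ and $\bv=BCACB\,\ol\eta(\bv)$. So $\eta(\bv)=B\,\ol\eta(\bv)$, and indeed $\eta$ is in class $P$ with $p=B$.
\end{example}

We close with two comments.

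\begin{itemize}
\item
The proof works for any non-erasing morphism $\xi$ which maps one non-degenerate 3iet word to another, possibly with different parameters. Let primes refer to the second word. Then $\xi(\Omega)\subset\Omega'$, the types are defined by $\Pi'_\alpha$ and $\Pi'_\beta$, and Lemma~\ref{l:aper} is applied to $\LL'$. The words $\xi(\bv)$ and $\ol\xi(\bv)$ are both equivalent to $\bv'$ or both equivalent to $\bw'$, so $\xi$ is again in class $P'$.

\item
The condition $1\notin G$ is used only to obtain~\eqref{eq:idoc}, which is needed in Lemma~\ref{l:pairs}. It cannot be dropped from Theorem~\ref{thm:hks}: as observed in~\cite{MPS}, Labb\'e's counterexample~\cite{La} is a degenerate 3iet word.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\small

\bibitem{AmMaPe}
P.~Ambro\v z, Z.~Mas\'akov\'a, and E.~Pelantov\'a, \emph{Morphisms fixing words associated with exchange of three intervals}, RAIRO Theor. Inform. Appl. 44 (2010), 3--17.

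\bibitem{ArBeMaPe}
P.~Arnoux, V.~Berth\'e, Z.~Mas\'akov\'a, and E.~Pelantov\'a, \emph{Sturm numbers and substitution invariance of 3iet words}, Integers 8 (2008), A14.

\bibitem{BaDi}
M.~Barge and B.~Diamond, \emph{A complete invariant for the topology of one-dimensional substitution tiling spaces}, Ergodic Theory Dynam. Systems 21 (2001), 1333--1358.

\bibitem{BBPR}
M.-P.~B\'eal, V.~Berth\'e, D.~Perrin, and A.~Restivo, \emph{A note on one-sided recognizable morphisms}, arXiv:2204.03892.

\bibitem{FeHoZa}
S.~Ferenczi, C.~Holton, and L.~Q. Zamboni, \emph{Structure of three-interval exchange transformations II: a combinatorial description of the trajectories}, J. Anal. Math. 89 (2003), 239--276.

\bibitem{HaVeZa}
T.~Harju, J.~Vesti, and L.~Q. Zamboni, \emph{On a question of Hof, Knill and Simon on palindromic substitutive systems}, arXiv:1311.0185.

\bibitem{HoKnSi}
A.~Hof, O.~Knill, and B.~Simon, \emph{Singular continuous spectrum for palindromic Schr\"odinger operators}, Comm. Math. Phys. 174 (1995), 149--159.

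\bibitem{KaSt}
A.~B. Katok and A.~M. Stepin, \emph{Approximations in ergodic theory}, Russian Math. Surveys 22 (1967), no.~5, 77--102.

\bibitem{Keane}
M.~Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

\bibitem{La}
S.~Labb\'e, \emph{A counterexample to a question of Hof, Knill and Simon}, Electron. J. Combin. 21 (2014), no.~3, P3.11.

\bibitem{LaPe}
S.~Labb\'e and E.~Pelantov\'a, \emph{Palindromic sequences generated from marked morphisms}, European J. Combin. 51 (2016), 200--214.

\bibitem{Lo1}
M.~Lothaire, \emph{Combinatorics on Words}, Cambridge University Press, 1997.

\bibitem{Lo2}
M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{MPS}
Z.~Mas\'akov\'a, E.~Pelantov\'a, and \v S.~Starosta, \emph{Exchange of three intervals: itineraries, substitutions and palindromicity}, arXiv:1503.03376 (2015).

\bibitem{MPS2}
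Z.~Mas\'akov\'a, E.~Pelantov\'a, and \v S.~Starosta, \emph{Itineraries induced by exchange of three intervals}, Acta Polytechnica 56 (2016), 462--471.

\bibitem{Seebold}
P.~S\'e\'ebold, \emph{On the conjugation of standard morphisms}, Theoret. Comput. Sci. 195 (1998), 91--109.

\bibitem{Slater}
N.~B. Slater, \emph{Gaps and steps for the sequence $n\theta \bmod 1$}, Proc. Cambridge Philos. Soc. 63 (1967), 1115--1123.

\bibitem{BoTan}
B.~Tan, \emph{Mirror substitutions and palindromic sequences}, Theoret. Comput. Sci. 389 (2007), 118--124.

\end{thebibliography}

\end{document}
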